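# A short proof of on-line competitive coloring for $P_9$-free bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Micek and Wiechert proved that $P_9$-free bipartite graphs can be colored on-line with at most $6(\chi_*+1)^2$ colors, where $\chi_*$ is the on-line chromatic number of the input. We give a short, self-contained proof with the better bound $2(\chi_*+1)^2-2$. The algorithm is union by rank with one extra rule, applied when a rank reaches a perfect square.

## 1. Introduction

An *on-line coloring algorithm* receives the vertices of a graph one at a time. It sees only the adjacencies among the vertices received so far, and must color each new vertex at once, differently from its earlier neighbors. The *on-line chromatic number* $\chi_*(G)$ is the least $c$ such that some on-line algorithm, possibly designed for $G$, uses at most $c$ colors on every ordering of $V(G)$. A graph is *$P_t$-free* if it has no induced path on $t$ vertices.

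Gyárfás and Lehel [3] showed that no fixed number of colors suffices on-line, even for $P_6$-free bipartite graphs. Gyárfás, Király and Lehel [2] call an algorithm *on-line competitive* on a class if the number of colors it uses on each graph $G$ of the class is bounded by a function of $\chi_*(G)$. Broersma, Capponi and Paulusma [1] gave such an algorithm for $P_7$-free bipartite graphs, using at most $8\chi_*+8$ colors. Micek and Wiechert handled $P_8$-free bipartite graphs [5], and then $P_9$-free bipartite graphs with $6(\chi_*+1)^2$ colors [6]. I know of no other proof of this last result and no improvement of it.

**Theorem 1.** *There is an on-line algorithm that properly colors every $P_9$-free bipartite graph $G$, presented in any order, with at most $2(\chi_*(G)+1)^2-2$ colors.*

**What is new.** As in [6], we certify that $\chi_*(G)\ge k$ by finding a rooted induced subgraph $X_k$. Building $X_{k+1}$ requires two copies of $X_k$ with roots on *opposite* sides of the bipartition, and the difficulty is to control these sides. In [6] this is done with a third palette of colors, a search for universal vertices within a window of about $\sqrt{2m}$ color levels below level $m$, and an induction with cases according to why a vertex received its color.

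We remove all three. Each component has a leader, and vertices are colored by their side relative to it. When the component is known to contain an $X_k$, we simply *make its root the leader*. The next conflict between leaders then supplies two copies with opposite roots automatically. Properness also becomes immediate, and we prove the lower bound for $X_k$ by one induction instead of two.

**What is borrowed.** Up to the base case, the graphs $X_k$ are those used in [6], where they are credited to Broersma, Capponi and Paulusma. Lemma 3 is an algorithm-free form of Claim 6 of [6] (arXiv numbering), proved here without cases. Descending two levels at a time into a branch with no long path is also from [6]. Opening new colors when incompatible components merge goes back to [4] and [1]. Ranks and leaders come from the standard union–find data structure.

## 2. Two lemmas

Every bipartite graph below has a fixed bipartition into a *left* and a *right* side. All subgraphs and copies are induced, and copies respect sides.

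Let $Y_0$ be the graph with no vertices. For $k\ge1$:

- $L_k$ is $Y_{k-1}$ plus a new left vertex, the *root*, adjacent to all right vertices;
- $R_k$ is $Y_{k-1}$ plus a new right vertex, the *root*, adjacent to all left vertices;
- $Y_k$ is the disjoint union of $L_k$ and $R_k$.

By induction, exchanging left and right turns $L_k$ into $R_k$ and $Y_k$ into itself. By *an $X_k$* we mean a copy of $L_k$ or of $R_k$. Thus an $X_1$ is a single vertex, and:

**(A)** Two disjoint $X_k$'s with roots on opposite sides and no edges between them form a $Y_k$.

**(B)** A $Y_k$ and a further vertex $r$, adjacent to all its vertices on the side opposite to $r$, form an $X_{k+1}$ with root $r$.

**Lemma 2.** *If $G$ contains an $X_{k+1}$, then $\chi_*(G)\ge k+1$.*

*Proof.* We prove the following by induction on $k\ge0$.

> For every on-line algorithm $A$, there is a sequence of distinct vertices of $Y_k$ on which $A$ gives at least $k$ different colors to left vertices.

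Appending the root of $R_{k+1}$ to such a sequence forces $k+1$ colors. This implies the lemma, since $L_{k+1}$ and $R_{k+1}$ are isomorphic as graphs and the rest of $G$ can be presented afterwards.

The case $k=0$ is trivial. Assume the statement for $k$, and fix $A$. As just noted, $A$ uses at least $k+1$ colors on some sequence $\sigma$ in $R_{k+1}$. The way $A$ continues after $\sigma$, on vertices with no neighbors in $\sigma$, is itself an on-line algorithm. So we can follow $\sigma$ by a sequence $\tau$ in a separate $Y_k$, such that $k$ distinct colors $c_1,\dots,c_k$ appear on left vertices of $\tau$. Some vertex $x$ of $\sigma$ has none of these colors.

The two halves $L_{k+1}$ and $R_{k+1}$ of $Y_{k+1}$ are mirror images. Place $\sigma$ in the half where $x$ becomes a left vertex, and place $\tau$ in the $Y_k$ inside the other half. The algorithm sees the same input as before, and now $k+1$ colors appear on the left. ∎

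**Lemma 3.** *Let $H$ be a connected bipartite graph in which no induced $P_5$ starts at the vertex $v$. Let $C$ be a connected subgraph of $H-v$. Suppose that $C$ has a cut vertex $y$ that is on the side opposite to $v$ and is not adjacent to $v$. Then some vertex $r$ of $H$ outside $C$ is adjacent to all vertices of $C$ on the side of $v$.*

*Proof.* Say $v$ is a left vertex. For a left vertex $s$ of $C$, let $T(s)=N(s)\cap N(v)$, with neighborhoods taken in $H$. A shortest path from $v$ to $s$ has an even number of edges, and fewer than four, so $T(s)\ne\emptyset$. Moreover:

$$\text{if left vertices } s,s'\in C \text{ have a common neighbor } b\notin N(v), \text{ then } T(s)=T(s'). \tag{1}$$

Indeed, a vertex $r\in T(s)\setminus T(s')$ would give the induced path $v,r,s,b,s'$.

By (1), all neighbors $s$ of $y$ in $C$ have the same set $T(s)=T$. No vertex of $T$ lies in $C$: such a vertex would be adjacent to all neighbors of $y$ in $C$, making $C-y$ connected.

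Now let $s,b,s'$ be a path in $C$ with $s$ on the left and $T(s)=T$. Since $b\notin T$, we have $b\notin N(v)$, so $T(s')=T$ by (1). As $C$ is connected, $T(s)=T$ for every left vertex $s$ of $C$. Any $r\in T$ is as required. ∎

## 3. The algorithm

Each component of the graph presented so far has a positive integer *rank* and a distinguished vertex, its *leader*. Let $C_v$ be the component containing $v$ at the moment $v$ arrives. This graph is not updated later. The components of $C_v-v$ already have ranks and leaders, and we let $m$ be the largest of these ranks, if there are any.

> 1. If $C_v$ is the single vertex $v$, it gets rank $1$ and leader $v$.
> 2. Otherwise, if the leaders of the rank-$m$ components of $C_v-v$ all lie on the same side, then $C_v$ gets rank $m$ and one of these leaders.
> 3. Otherwise, $C_v$ gets rank $m+1$, and we call $v$ a *pivot of rank $m+1$*. If $m+1$ is not a square, the leader is $v$. **If $m+1=k^2$, the leader is the root of an $X_k$ in $C_v$.**
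>
> Color $v$ with the pair (rank of $C_v$, parity of the distance in $C_v$ from $v$ to the leader).

Choices are resolved by any fixed rule. The algorithm knows the sides of $C_v$ up to exchanging left and right, which is all it needs. Lemma 4 will show that the $X_k$ required in rule 3 always exists.

For a component $D$ of the presented graph at any moment, two facts are immediate from the definitions.

**(C)** If $D$ has rank $k^2$, its leader is the root of an $X_k$ in $D$. If its rank is not a square, its leader is a pivot of that rank.

**(D)** If $u\in D$, then $C_u\subseteq D$.

## 4. Proof of the theorem

Let the input $G$ be bipartite and $P_9$-free.

**Lemma 4.** *If the algorithm reaches a pivot $w$ of rank $(k+1)^2$, where $k\ge1$, then $C_w$ contains an $X_{k+1}$.*

*Proof.* Suppose not. Call a pivot $v\in C_w$ *high*, of *height* $j$, if its rank is $k^2+j$ with $1\le j\le 2k+1$. By rule 3, we can fix two components of $C_v-v$ that have rank $k^2+j-1$ and leaders on opposite sides. Call them the *wings* of $v$.

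If $j=1$, the wings together contain a $Y_k$, by (C) and (A). If $j\ge2$, their leaders are high pivots of height $j-1$, by (C). Hence, by (D) and induction on the height,

$$\text{every high pivot } y \text{ is a cut vertex of } C_y, \text{ and } C_y \text{ contains a } Y_k. \tag{2}$$

*Step 1. Every high pivot $v$ has a wing $D$ such that $v$ is adjacent to all high pivots in $D$ on the side opposite to $v$.*

Two induced $P_5$'s starting at $v$, one running into each wing, would form an induced $P_9$. So for some wing $D$, no induced $P_5$ of $H=G[D\cup\{v\}]$ starts at $v$. Suppose that a high pivot $y\in D$ is opposite to $v$ and not adjacent to it. By (D) and (2), Lemma 3 applies with $C=C_y$. By (B), the resulting vertex $r$ and the $Y_k$ in $C_y$ form an $X_{k+1}$ in $C_w$, a contradiction.

*Step 2. For $1\le i\le k+1$, every high pivot $v$ of height $2i-1$ is the root of an $X_i$ in $C_v$ consisting of high pivots.*

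For $i=1$, take $v$ alone. For $i\ge2$, let $D$ be the wing from Step 1. Its leader $u$ has height $2i-2$. The leaders of the two wings of $u$ have height $2i-3$ and lie on opposite sides. By induction and (D), each of them is the root of an $X_{i-1}$ of high pivots inside its own wing of $u$. By (A), these two copies form a $Y_{i-1}$ in $C_u\subseteq D$. By Step 1 and (B), adding $v$ gives the required $X_i$.

The pivot $w$ has height $2k+1$. Step 2 with $i=k+1$ therefore gives an $X_{k+1}$ in $C_w$, a contradiction. ∎

*Proof of Theorem 1.* By Lemma 4, every step of the algorithm can be carried out.

*The coloring is proper.* Let $u$ be an earlier neighbor of $v$. If $C_u$ and $C_v$ have different ranks, then $u$ and $v$ have different colors. Otherwise, follow the component of $u$ as it grows from $C_u$ to $C_v$. Its rank never decreases, so it is constant. Hence only rule 2 is applied to it, and its leader stays on the same side. Since $u$ and $v$ lie on opposite sides, they receive different parities.

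*The number of colors.* Write $\chi_*=\chi_*(G)$. By Lemma 2, $G$ contains no $X_{\chi_*+1}$. By (C), no component ever has rank $(\chi_*+1)^2$. The largest rank starts at $1$ and increases by at most one at a time, so all ranks are at most $(\chi_*+1)^2-1$. Each rank accounts for at most two colors. ∎

## References

[1] H. J. Broersma, A. Capponi and D. Paulusma, A new algorithm for on-line coloring bipartite graphs, *SIAM J. Discrete Math.* 22 (2008), 72–91.

[2] A. Gyárfás, Z. Király and J. Lehel, On-line competitive coloring algorithms, Technical Report TR-9703-1, Eötvös University, 1997.

[3] A. Gyárfás and J. Lehel, On-line and first fit colorings of graphs, *J. Graph Theory* 12 (1988), 217–227.

[4] L. Lovász, M. Saks and W. T. Trotter, An on-line graph coloring algorithm with sublinear performance ratio, *Discrete Math.* 75 (1989), 319–325.

[5] P. Micek and V. Wiechert, An on-line competitive algorithm for coloring $P_8$-free bipartite graphs, *ISAAC 2014*, LNCS 8889, 516–527.

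[6] P. Micek and V. Wiechert, An on-line competitive algorithm for coloring bipartite graphs without long induced paths, *Algorithmica* 77 (2017), 1060–1070; arXiv:1502.00859.
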